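\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title{Powers of completely monotone functions on finite lattices:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baslingker and Dan showed that if $f$ is completely monotone on a finite
lattice, then so is $f^\alpha$ for $\alpha\ge d_{\max}-1$, where $d_{\max}$
is the largest number of covers of an element. They also showed that this
bound is sharp on every finite distributive lattice. In this article, we give
a short, self-contained proof of both statements. The main step is to remove
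the M\"obius weights of $f$ one at a time, and the only analysis needed is the
mean value theorem. The sharp threshold $n-1$ for partial divisibility of
random subsets of $[n]$ follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}

A non-negative function on $(0,\infty)$ is completely monotone (c.m.) when it
and its successive derivatives alternate in sign. With differences in place of
derivatives, the notion makes sense on any commutative semigroup (see Chapter~4
of~\cite{BCR}), and in particular on a lattice. Integer powers of a c.m.\
function are c.m., but other powers need not be. Baslingker and Dan~\cite{BD}
found a threshold beyond which every power is c.m.\ on a finite lattice. Our
aim is to simplify the proof of their theorem. As in~\cite{BD}, exponents
$\alpha$ are positive real numbers.

\subsection{Void functionals of random sets}
The motivating example comes from probability. A random subset $\XX$ of
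$[n]=\{1,\dots,n\}$ has the \emph{void functional}
\[
V_\XX(K)=\PP\{\XX\cap K=\emptyset\},\qquad K\subseteq[n].
\]
One says that $\XX_\alpha$ \emph{exists} if $V_\XX^\alpha$ is the void
functional of some random subset of $[n]$. For integer $\alpha$ one can take
the union of $\alpha$ independent copies of $\XX$, so the problem is to make
sense of a union of a fractional number of copies. For the general theory of
random sets, see~\cite{Mol}.

\subsection{Complete monotonicity on lattices}
Let $\LL$ be a finite lattice. For $a\in\LL$ and $u:\LL\to\R$, put
\[
\Delta_a u(x)=u(x)-u(x\vee a).
\]
These operators commute and satisfy $\Delta_a^2=\Delta_a$. Hence every
iterated difference has the form $\Delta_A=\prod_{a\in A}\Delta_a$ for a set
$A\subseteq\LL$, where $\Delta_\emptyset$ is the identity. A function
$f:\LL\to\R$ is \emph{completely monotone} if $\Delta_A f\ge0$ for every
$A\subseteq\LL$. The case $A=\emptyset$ says that $f\ge 0$.

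The \emph{covers} of $x$ are the minimal elements of $\{y:y>x\}$. We write
$C(x)$ for the set of covers of $x$, and $d_{\max}=\max_x|C(x)|$. The lattice
is \emph{distributive} if $\wedge$ distributes over $\vee$ (equivalently,
$\vee$ over $\wedge$). The \textbf{question} is to decide which exponents
$\alpha$ make $f^\alpha$ c.m.\ for every c.m.\ function $f$ on $\LL$.

\section{Main results}

We state the result on random sets first, and then the lattice theorem that
contains it.

\subsection{Result on random sets}

\begin{theorem}[{\cite[Theorems 3 and 11]{BD}}]\label{thm:sets}
Let $\XX$ be a random subset of $[n]$. Then $\XX_\alpha$ exists for every
$\alpha\in\N\cup[n-1,\infty)$. If $\XX$ is almost surely a singleton and each
of the $n$ singletons has positive probability, then $\XX_\alpha$ exists for
no other $\alpha>0$.
\end{theorem}

This is an analogue of the theorem of FitzGerald and Horn~\cite{FH} on
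entrywise powers of positive semi-definite matrices.

\subsection{Results on lattices}
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 6]{BD}}]\label{thm:lattice}
Let $\LL$ be a finite lattice.
\begin{enumerate}
\item If $f$ is c.m.\ on $\LL$, and $\alpha\in\N$ or $\alpha\ge d_{\max}-1$,
then $f^\alpha$ is c.m.
\item If $\LL$ is distributive, there is a c.m.\ function $f$ on $\LL$ such
that $f^\alpha$ fails to be c.m.\ for every non-integer
$\alpha\in(0,d_{\max}-1)$.
\end{enumerate}
\end{theorem}

In~\cite{BD}, part~(1) is first proved for Boolean lattices and then
transferred to $\LL$. The proof uses an integral identity from~\cite{FH},
Choquet's theorem and closure under products. Part~(2) rests there on an
inductive proof of strict Schur convexity for a family of alternating sums,
followed by the construction of a Boolean sublattice and an extension
argument. We use none of these steps.

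Our proof uses two propositions, both proved below. For $y\in\LL$, let
\[
e_y(x)=\mathbf 1\{x\le y\}.
\]
Every $f:\LL\to\R$ has a unique expansion $f=\sum_y p(y)e_y$, since the
equations $f(x)=\sum_{y\ge x}p(y)$ determine $p$ from the top of $\LL$
downwards. We call the numbers $p(y)$ the \emph{weights} of $f$.

\begin{proposition}\label{prop:weights}
The weights of $f:\LL\to\R$ are given by $p(x)=\Delta_{C(x)}f(x)$. They are
all non-negative if and only if $f$ is c.m.
\end{proposition}

This is a standard form of M\"obius inversion; see~\cite{Mac} and
\cite[Proposition 7]{BD}.

For $\varphi:[0,\infty)\to\R$ and $h>0$, put
$D_h\varphi(t)=\varphi(t+h)-\varphi(t)$. Let $\MM_n$ be the class of functions
$\varphi\ge0$ such that $D_{h_1}\cdots D_{h_k}\varphi\ge0$ whenever
$1\le k\le n$ and $h_1,\dots,h_k>0$. By definition, if $\varphi\in\MM_n$, then
$D_h\varphi\in\MM_m$ for $0\le m<n$.

\begin{proposition}\label{prop:compose}
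If $f$ is c.m.\ on $\LL$, $A\subseteq\LL$ and $\varphi\in\MM_{|A|}$, then
$\Delta_A(\varphi\circ f)\ge0$.
\end{proposition}

The statement of Proposition~\ref{prop:compose} is not new. It is the lattice
form of a theorem of Morillas~\cite{Mor} on functions that operate on
multivariate distribution functions, which was developed further by
Ressel~\cite{R12,R21}. What we offer is its proof. The shortest other route
that we know replaces $f$ by a multilinear polynomial on a cube (the extension
used in~\cite{R21}), writes the difference as the integral of a mixed partial
derivative, and expands that derivative by the Fa\`a di Bruno formula. That
route also has to deal with the singularity of $t^\alpha$ at $0$. The proof
below stays on $\LL$, needs no regularity of $\varphi$, and consists of one
two-term recursion. It covers integer and non-integer exponents together.

Its ingredients have familiar sources. The functions $e_y$ are the
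semicharacters of $(\LL,\vee)$, as in~\cite{BCR}. Identity~\eqref{eq:split} is
the Shannon expansion in a $\{0,1\}$-valued variable (see~\cite{MT}). Removing
one weight from $f$ is analogous to removing a rank-one matrix in~\cite{FH}.

\medskip
\noindent\textit{Outline of the rest of the paper.}
The two propositions are proved in Section~\ref{sec:props}. In
Section~\ref{sec:thms} we prove Theorem~\ref{thm:lattice} and read off
Theorem~\ref{thm:sets}. No result from the references is used in these proofs.

\section{Proofs of Propositions~\ref{prop:weights} and~\ref{prop:compose}}
\label{sec:props}

For $A\subseteq\LL$ and $y\in\LL$, write $A_y=\{a\in A:a\le y\}$. By the
definition of the join,
\begin{equation}\label{eq:char}
e_y(x\vee a)=e_y(x)\,e_y(a).
\end{equation}
So for any $u:\LL\to\R$, the function $\Delta_a(e_yu)$ equals $e_y\Delta_au$
if $a\le y$, and equals $e_yu$ otherwise. Applying this for each $a\in A$ gives
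\begin{equation}\label{eq:drop}
\Delta_A(e_yu)=e_y\,\Delta_{A_y}u .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Take $u=1$ in~\eqref{eq:drop}. As $\Delta_B1=0$ for $B\ne\emptyset$, we get
\[
\Delta_Af(x)=\sum_{y\ge x,\ A_y=\emptyset}p(y).
\]
If $A=C(x)$, the only term is $p(x)$, because every $y>x$ satisfies $y\ge a$
for some cover $a$ of $x$. This proves the formula, and shows that a c.m.\
function has non-negative weights. The converse is immediate from the display.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compose}]
We use induction on the number of non-zero weights of $f$, for all $A$ and
$\varphi$ at once. Since $\varphi\ge0$, we may assume $A\neq\emptyset$.

Suppose that $A_y=A$ whenever $p(y)>0$; this includes the base case $f=0$. Then
\eqref{eq:char} gives $f(x\vee a)=f(x)$ for all $x\in\LL$ and $a\in A$, so
$\Delta_A(\varphi\circ f)=0$.

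Otherwise, choose $y$ with $h=p(y)>0$ and $|A_y|<|A|$. The function $g=f-he_y$
is c.m.\ by Proposition~\ref{prop:weights}, and has one non-zero weight fewer
than $f$. Since $e_y$ takes only the values $0$ and $1$,
\begin{equation}\label{eq:split}
\varphi\circ f=\varphi\circ g+e_y\cdot\big((D_h\varphi)\circ g\big).
\end{equation}
Hence, by~\eqref{eq:drop},
\[
\Delta_A(\varphi\circ f)
=\Delta_A(\varphi\circ g)+e_y\,\Delta_{A_y}\big((D_h\varphi)\circ g\big).
\]
As $\varphi\in\MM_{|A|}$ and $D_h\varphi\in\MM_{|A_y|}$, both terms are
non-negative by the induction hypothesis.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sets} and~\ref{thm:lattice}}
\label{sec:thms}

Let $\varphi_\alpha(t)=t^\alpha$. For $k\ge1$, $t\ge0$ and $h_1,\dots,h_k>0$,
applying the mean value theorem $k$ times gives
\begin{equation}\label{eq:mvt}
D_{h_1}\cdots D_{h_k}\varphi_\alpha(t)
=\alpha(\alpha-1)\cdots(\alpha-k+1)\,h_1\cdots h_k\,\xi^{\alpha-k}
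\qquad\text{for some }\xi>t.
\end{equation}
This holds also for $t=0$. Indeed, the first application needs only continuity
at the endpoint, and it moves the base point into $(0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Write $d=d_{\max}$.

(1) If $\alpha\in\N$ or $\alpha\ge d-1$, then~\eqref{eq:mvt} is non-negative
for $1\le k\le d$, so $\varphi_\alpha\in\MM_d$. By
Proposition~\ref{prop:compose}, $\Delta_{C(x)}f^\alpha(x)\ge0$ for every $x$.
By Proposition~\ref{prop:weights}, $f^\alpha$ is c.m.

(2) Choose $x$ with $d$ covers $a_1,\dots,a_d$, and put
$y_i=x\vee\bigvee_{j\ne i}a_j$. Two distinct covers of $x$ have meet $x$, so
distributivity gives $a_i\wedge y_i=x$. Thus $a_j\le y_i$ exactly when
$j\ne i$. Fix any $h_1,\dots,h_d>0$ and let
\begin{equation}\label{eq:example}
f=h_1e_{y_1}+\dots+h_de_{y_d}.
\end{equation}
This function is c.m.\ by Proposition~\ref{prop:weights}. For $J\subseteq[d]$,
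its value at $x\vee\bigvee_{j\in J}a_j$ is $\sum_{i\in[d]\setminus J}h_i$,
by~\eqref{eq:char}. Therefore, for $1\le k\le d$,
\[
\Delta_{a_1}\cdots\Delta_{a_k}f^\alpha(x)
=\sum_{J\subseteq[k]}(-1)^{|J|}\Big(\sum_{i\in[d]\setminus J}h_i\Big)^{\alpha}
=D_{h_1}\cdots D_{h_k}\varphi_\alpha\Big(\sum_{i=k+1}^d h_i\Big).
\]
Given a non-integer $\alpha\in(0,d-1)$, take $k=\lfloor\alpha\rfloor+2\le d$.
In~\eqref{eq:mvt} the factor $\alpha-k+1$ is then negative and all the other
factors are positive. So this difference is negative, and $f^\alpha$ is not
c.m.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $\LL$ be the lattice of subsets of $[n]$. It is distributive and has
$d_{\max}=n$. We have
\[
V_\XX=\sum_{B\subseteq[n]}\PP\{\XX=B\}\,e_{[n]\setminus B}.
\]
So the void functionals are exactly the functions whose weights are
non-negative and sum to $1$. By Proposition~\ref{prop:weights}, these are the
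c.m.\ functions with value $1$ at $\emptyset$. The first assertion now follows
from Theorem~\ref{thm:lattice}(1). For the second, $V_\XX$ is the
function~\eqref{eq:example} with $x=\emptyset$, $a_i=\{i\}$ and
$h_i=\PP\{\XX=\{i\}\}$.
\end{proof}

\begin{remark}
The same proof explains why sharpness can fail without distributivity. The
only property of $|A|$ used in Proposition~\ref{prop:compose} is that it
decreases when $A$ is replaced by $A_y\ne A$. In that case
$\bigvee A_y<\bigvee A$, since the first join is at most $y$ and the second is
not. (The empty join is the least element of $\LL$.) So $|A|$ may be replaced
by the length of the longest chain ending at $\bigvee A$. Consequently, if all
chains in $\LL$ have length at most $\ell$, then every $\alpha\ge\ell-1$
preserves complete monotonicity. The five-element lattice of
\cite[Example 9]{BD} has $d_{\max}=3$ and $\ell=2$, so every $\alpha\ge1$
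works on it, as was shown there by counting sign changes.
\end{remark}

\end{document}
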